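\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\title[A short proof that $A_G(\mathbf{s})$ has no Mackey topology]{A short proof that the free abelian group over a convergent sequence has no Mackey topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Au{\ss}enhofer and Gabriyelyan proved that the Graev free abelian group $A_G(\mathbf{s})$ over a convergent sequence has no finest compatible locally quasi-convex group topology. We give a short elementary proof of a stronger statement: the two real embeddings of $\ZZ[\sqrt2]$ yield two compatible locally quasi-convex group topologies whose supremum is discrete.
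\end{abstract}

\maketitle

\section{Introduction}

By the Mackey--Arens theorem, among the locally convex topologies on a vector space that have a prescribed dual there is a finest one. Chasco, Mart\'{\i}n-Peinador and Tarieladze \cite{CMPT} asked whether this remains true for locally quasi-convex abelian groups, with characters in place of linear functionals. Call two group topologies on an abelian group {\em compatible} if they have the same continuous characters.

\begin{definition}[\cite{CMPT,Gab-Mackey}]
Let $(G,\tau)$ be a locally quasi-convex abelian group, and order by inclusion the locally quasi-convex group topologies on $G$ compatible with $\tau$. The greatest of them, if it exists, is the {\em Mackey topology}, and $(G,\tau)$ is then called {\em pre-Mackey}. The maximal ones are the {\em quasi-Mackey topologies}, and $(G,\tau)$ is called {\em quasi-Mackey} if $\tau$ is one of them.
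\end{definition}

The question was answered in the negative by Gabriyelyan \cite{Gab-As} and, independently, by Au{\ss}enhofer \cite{Aus}. The counterexample is the Graev free abelian group $A_G(\mathbf{s})$ over the subspace $\mathbf{s}=\{0\}\cup\{1/n:n\in\NN\}$ of $\IR$. It is reflexive \cite{Gab}, hence locally quasi-convex. The first sentence of the next theorem is the main result of \cite{Gab-As}, and the second is the sharper form that we prove.

\begin{theorem}\label{t:main}
The group $A_G(\mathbf{s})$ is not pre-Mackey and not quasi-Mackey. In fact, its topology has two strictly finer compatible locally quasi-convex group topologies whose supremum is discrete.
\end{theorem}

The closest earlier argument is that of \cite{Gab-As}, which was extended in \cite{Gab-free} to free abelian groups over non-discrete zero-dimensional metrizable spaces. It refines the topology of $A_G(\mathbf{s})$ by means of the maps $(n_k)\mapsto(z^{n_k})$ into the group of null sequences of the circle, where $z$ has infinite order. Compatibility is proved by a case distinction and a lemma derived from the theorem of B\'{\i}r\'o, Deshouillers and S\'os \cite{BDS} on characterizing sequences. The supremum of two suitable refinements is then shown to have a new continuous character, by an argument with roots of unity. According to the final remark of the preprint version of \cite{Gab-As}, the proof in \cite{Aus} is different and considerably longer. We have not seen the text of \cite{Aus} or of the survey \cite{AD}.

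Our proof works in the real line rather than in the circle. We take the generators of $A_G(\mathbf{s})$ in pairs, regard each pair as a basis of $\ZZ[\sqrt2]$, and use the classical fact that the lattice
\[
\{(m+n\sqrt2,\;m-n\sqrt2):m,n\in\ZZ\}\subseteq\IR^2
\]
is discrete although its projection to each axis is dense. Density gives compatibility, with division with remainder as the only arithmetic needed. Discreteness rules out a Mackey topology at once. Two ideas are taken from \cite{Gab-As}: refining the given topology by a uniform one in two ways, and testing a character on sums of distant terms of a sequence. No lemma of that paper is used.

\section{Proof of Theorem \ref{t:main}}

Let $\Ss$ be the unit circle and $\Ss_+=\{z\in\Ss:\operatorname{Re}z\geq0\}$. Note that $1$ is the only point of $\Ss$ all of whose positive powers lie in $\Ss_+$. A {\em character} is a homomorphism into $\Ss$. A subset of an abelian topological group is {\em quasi-convex} if it is an intersection of sets $\chi^{-1}(\Ss_+)$ with $\chi$ a continuous character. The group is {\em locally quasi-convex} if such sets form a neighborhood base at zero. This property passes to products and subgroups, and every normed space has it \cite[Proposition 2.4]{Ban}.

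Write $A_G(\mathbf{s})=(G,\tau)$. By Graev's construction \cite{Gra}, $G$ is the free abelian group on $\mathbf{s}\setminus\{0\}$, and $\mathbf{s}$ is a subspace of $(G,\tau)$ with $0$ as the neutral element. A homomorphism from $(G,\tau)$ to an abelian topological group is continuous if and only if its restriction to $\mathbf{s}$ is. Denote by $a_k$ and $b_k$ the generators $1/(2k-1)$ and $1/(2k)$, where $k\in\NN=\{1,2,\dots\}$. Then $a_k\to0$ and $b_k\to0$ in $\tau$, and for every character $\chi$ of $G$,
\begin{equation}\label{e:dual}
\chi\text{ is $\tau$-continuous}\iff\chi(a_k)\to1\text{ and }\chi(b_k)\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\theta=\pm\sqrt2$ and $x=\sum_k(m_ka_k+n_kb_k)\in G$, put
\[
\|x\|_\theta:=\max_k|m_k+n_k\theta|.
\]
Let $\TTT_\theta\geq\tau$ be the group topology on $G$ with basic neighborhoods of zero
\begin{equation}\label{e:nbhd}
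W=\{x\in U:\|x\|_\theta<\e\},
\end{equation}
where $U$ is a $\tau$-neighborhood of zero and $\e>0$. It is locally quasi-convex, being induced by the monomorphism $x\mapsto\big(x,(m_k+n_k\theta)_k\big)$ into the product of $A_G(\mathbf{s})$ and the real Banach space $c_0$.

\smallskip
{\em Claim 1. Each $\TTT_\theta$ is compatible with $\tau$.}
Since $\tau\leq\TTT_\theta$, we need only show that a $\TTT_\theta$-continuous character $\chi$ is $\tau$-continuous. Choose $W$ as in (\ref{e:nbhd}) with $\chi(W)\subseteq\Ss_+$. Each element of the ring $R:=\ZZ[\sqrt2]$ is uniquely of the form $r=m+n\theta$ with $m,n\in\ZZ$, and we write $re_k:=ma_k+nb_k$. Then $re_k\to0$ in $\tau$, and
\[
H:=\{r\in R:\chi(re_k)\to1\}
\]
is a subgroup of $R$. By (\ref{e:dual}), it suffices to prove that $H=R$.

Let $r\in R$ with $|r|<\e$, and let $w=\lim_i\chi(re_{k_i})$, where $k_1<k_2<\cdots$, be any subsequential limit of $\chi(re_k)$. For a fixed $t\in\NN$, the elements
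\[
x_i:=re_{k_{i+1}}+\dots+re_{k_{i+t}}
\]
tend to $0$ in $\tau$ and satisfy $\|x_i\|_\theta=|r|<\e$. So they eventually lie in $W$, and $w^t=\lim_i\chi(x_i)\in\Ss_+$. As $t$ is arbitrary, $w=1$. Since $\Ss$ is compact, $\chi(re_k)\to1$. Thus $H\supseteq R\cap(-\e,\e)$.

Now choose $\delta=(\sqrt2-1)^j<\e$ with $j\in\NN$. Every element of $R$ is an integer multiple of $\delta\in H$ plus a remainder in $R\cap[0,\delta)\subseteq H$. Hence $H=R$.

\smallskip
{\em Claim 2. The supremum of $\TTT_{\sqrt2}$ and $\TTT_{-\sqrt2}$ is discrete.}
For integers $m,n$, not both zero,
\[
\max\big\{|m+n\sqrt2|,\,|m-n\sqrt2|\big\}=|m|+|n|\sqrt2\geq1.
\]
So $x=0$ is the only element of $G$ with $\|x\|_{\sqrt2}<1$ and $\|x\|_{-\sqrt2}<1$.

\smallskip
{\em Claim 3. Each $\TTT_\theta$ is strictly finer than $\tau$.}
Indeed, $a_k\to0$ in $\tau$, whereas $\|a_k\|_\theta=1$ for all $k$.

\smallskip
By Claims 1 and 3, $A_G(\mathbf{s})$ is not quasi-Mackey. By Claims 1 and 2, a Mackey topology would be discrete. But the discrete topology is not compatible with $\tau$, because by (\ref{e:dual}) the character sending every generator to $-1$ is not $\tau$-continuous. So $A_G(\mathbf{s})$ is not pre-Mackey.
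\end{proof}

\begin{remark}
The construction and Claim 1 work for every irrational $\theta$: take $R=\ZZ+\theta\ZZ$, which is dense in $\IR$, and any $\delta\in R\cap(0,\e)$. If $\theta\neq\eta$ are irrational and both $|m+n\theta|$ and $|m+n\eta|$ are less than $\min\{1,|\theta-\eta|/2\}$, then $n=0$ and so $m=0$. Hence $A_G(\mathbf{s})$ has continuum many compatible locally quasi-convex group topologies, any two of which have discrete supremum.
\end{remark}

\end{document}
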